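# Flat embeddings of finite generalized hexagons: the classification in PG(6,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thas and Van Maldeghem classified the generalized hexagons of order $(q,t)$ that are flatly and fully embedded in $\mathrm{PG}(6,q)$, under the hypothesis $t^5>q^3$. We complete the classification by removing this hypothesis. Besides the natural embedding of the split Cayley hexagon, the only examples are projections of the twisted triality hexagon $\mathsf T(t^3,t)$. They exist for every prime power $t$ and are not polarized. We also determine the flat full embeddings of $\mathsf T(t^3,t)$ in $\mathrm{PG}(5,t^3)$, which exist exactly when $t$ is even.

## 1. Introduction

Let $\Gamma$ be a generalized hexagon of order $(q,t)$ with $q,t\ge2$. It is *fully embedded* in $\mathrm{PG}(d,q)$ if its points are distinct projective points spanning the space and its lines are entire projective lines. The embedding is *flat* if the lines through each point $x$ lie in a plane $\pi_x$. It is *polarized* if, for each $x$, the points not opposite $x$ lie in a hyperplane.

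To my knowledge, the best previous result on flat embeddings is the following. It is quoted in this form in [PV].

**Theorem (Thas–Van Maldeghem [TV1, TV2]).** *Let $\Gamma$ be flatly and fully embedded in $\mathrm{PG}(d,q)$. Then $4\le d\le7$ and $t\le q$. Moreover:*

- *if $d=7$, then $\Gamma\cong\mathsf T(t^3,t)$, naturally embedded;*
- *if $d=6$ and $t^5>q^3$, then $\Gamma$ is the split Cayley hexagon $\mathsf H(q)$, naturally embedded;*
- *if $d=5$ and $t=q$, then $q$ is even and $\Gamma\cong\mathsf H(q)$, naturally embedded;*
- *if the embedding is also polarized, it is a natural embedding of one of these hexagons.*

Thus the classification was complete only for $d=7$. We settle $d=6$. A *secant* is a projective line containing at least two points of $\Gamma$. Embeddings are considered up to collineation.

**Theorem A.** *Let $\Gamma$ be flatly and fully embedded in $\mathrm{PG}(6,q)$. Then one of the following holds.*

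1. *$\Gamma\cong\mathsf H(q)$ and the embedding is natural.*
2. *$q=t^3$, $\Gamma\cong\mathsf T(t^3,t)$, and the embedding is the projection of the natural one from a point on no secant.*

*Case 2 occurs for every prime power $t$.*

**Theorem B.** *Every flat full embedding of $\mathsf T(t^3,t)$ in $\mathrm{PG}(5,t^3)$ is the projection of the natural one from a line meeting no secant. Such an embedding exists if and only if $t$ is even.*

The centres of projection can be described exactly. Let $\perp$ be the polarity of the triality quadric, and let $C$ be the $\mathbb F_t$-valued cubic form defined in Section 6.

**Theorem C.** *In the natural embedding of $\mathsf T(t^3,t)$, a projective point $c$ lies on no secant if and only if either $C(c)\neq0$, or $t$ is even and the hexagon lines in $c^\perp$ form a subhexagon of order $(t,t)$.*

In particular, flat does not imply polarized. Together with the theorem of Thas and Van Maldeghem, these results list all flat full embeddings with $d\ge5$ of all known finite thick hexagons. We do not settle $d=4$, nor $d=5$ for hypothetical non-classical hexagons.

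**Method.** Petit and Van de Voorde [PV] analyse subspace sections of the natural embedding of $\mathsf T(t^3,t)$ through their ideal and isolated points. A key step is that a subhexagon of order $(t,t)$ blocks every line, so its hyperplane has no isolated points. We apply this idea to an unknown embedding of an unknown hexagon. One isolated point then bounds the number of such hyperplanes through a subspace (Lemma 6), and this forces regularity.

## 2. Preliminaries

From now on $\Gamma$ is flatly and fully embedded in $\mathrm{PG}(V)$, and **dimensions are vector space dimensions**. Unqualified "points" and "lines" belong to $\Gamma$. Distances are measured in the incidence graph, and *neighbours* are distinct collinear points. With $N=1+qt+q^2t^2$, there are $(q+1)N$ points and $(t+1)N$ lines. Lines that meet in $\mathrm{PG}(V)$ meet in $\Gamma$. Hence distinct points have distinct planes.

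For opposite points $y,w$, the *trace* $y^w$ is the set of $t+1$ neighbours of $y$ at distance 4 from $w$. We write $R(y,w)$ for the set of $t+1$ lines at distance 3 from both points. A trace is *straight* if it lies on a projective line.

For opposite lines $M,M'$, let $T(M,M')$ be the set of $q+1$ points at distance 3 from both. These points are pairwise opposite. If $z,z'$ are noncollinear neighbours of $y$, and $M\ni z$, $M'\ni z'$ are lines not through $y$, then $M,M'$ are opposite, $y\in T(M,M')$, and
$$\pi_z+\pi_{z'}=M+M'+y.$$

We use the following known facts; [VM] is a general reference.

- **(K1)** $q\le t^3$ [HR].
- **(K2)** If a hexagon of order $(s',t)$ has a proper subhexagon of order $(s,t)$, $s\ge1$, then $s'\ge s^2t$ [Th]. If equality holds, every line meets a line of the subhexagon (see [PV]).
- **(K3)** A finite thick hexagon is isomorphic to $\mathsf H(q)$ or $\mathsf T(t^3,t)$ if and only if distinct traces $y^w,y^{w'}$ always share at most one point. In these hexagons, $R(y,w)$ is the same for all distinct $y,w\in T(M,M')$, and is called the *regulus* of $M,M'$ [R1].
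- **(K4)** The concurrency graph on lines has eigenvalues $t(q+1)$, $t-1\pm\sqrt{qt}$ and $-q-1$. The last eigenspace gives real unit vectors $\varepsilon_K$, one for each line $K$, with inner products $1,-t^{-1},t^{-2},-t^{-3}$ at distances $0,2,4,6$ [BCN]. The vectors of the lines through any point sum to zero.

## 3. Sections by subspaces

Let $U\le V$. A point $x$ is *deep* in $U$ ("ideal" in [PV]) if $\pi_x\subseteq U$. Equivalently, two lines through $x$ lie in $U$. A point in $U$ is *isolated* if no line through it lies in $U$. The *section* $\Gamma_U$ consists of the deep points and the lines in $U$. A subhexagon of order $(1,t)$ is called *thin*. Its collinearity graph is the incidence graph of a projective plane of order $t$.

The ideas in the first two lemmas go back to [TV1, TV2].

**Lemma 1.** *The section $\Gamma_U$ is one of the following:*

1. *a possibly empty set of pairwise opposite lines, with no deep points;*
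2. *a* star*, that is, a tree having a deep point (a* centre*) within distance 3 of all its lines;*
3. *a subhexagon of some order $(s,t)$.*

*Case 3 holds exactly when two deep points are opposite. If $U$ contains opposite lines $M,M'$, it contains respectively $0$, $1$ or $s+1$ points of $T(M,M')$. In case 2 that point is the centre.*

*Proof.* A line with two points in $U$ lies in $U$. It follows that the shortest path between two non-opposite elements of $\Gamma_U$ lies in $\Gamma_U$. Without deep points this gives case 1. With a deep point, $\Gamma_U$ is connected.

If no two deep points are opposite, no path in $\Gamma_U$ contains four points. Then $\Gamma_U$ is a tree of diameter at most 6 whose leaves are lines, hence a star.

Otherwise $\Gamma_U$ is convex and contains an ordinary hexagon, so it is a subhexagon. Opposite lines of it carry equally many deep points. Two concurrent lines have a common opposite because $t\ge2$. So it has an order.

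Finally, a point of $T(M,M')$ lies in $U$ if and only if it is deep, if and only if its neighbour on $M$ is deep. ∎

**Lemma 2.** *Suppose $U\ne V$ and $\Gamma_U$ is a subhexagon of order $(s,t)$. Then $s\le t$, and $s=t$ forces $q=t^3$. Also $\operatorname{codim}U\le2$. If $\operatorname{codim}U=2$, then $s=1$, $q=t^3$, and exactly $t^2+t+1$ hyperplanes through $U$ have a section of order $(t,t)$. In particular, $\dim V\le8$.*

*Proof.* The first claim follows from $s^2t\le q\le t^3$. If $x$ is a non-deep point on a line of $\Gamma_U$, then $U+\pi_x$ has dimension $\dim U+1$ and a strictly larger section. If $\operatorname{codim}U\ge2$, we can do this twice, obtaining orders $(s_1,t)$ and $(s_2,t)$ with
$$t^3\ge q\ge s_2\ge s_1^2t\ge s^4t^3.$$
Thus $s=1$, $s_1=t$, $s_2=q=t^3$, and the second extension is $V$. The $q-1$ non-deep points of a line of $\Gamma_U$ become deep $t-1$ at a time, which gives the count. For the last claim, take $U=\pi_y+\pi_w$ with $y,w$ opposite. ∎

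**Lemma 3.** *(i) If a hyperplane section is a star with centre $y$, all lines through $y$ carry equally many deep points.*

*(ii) Let $y$ be deep in any subspace $U$. If two lines through $y$ carry further deep points, then all lines through $y$ carry equally many deep points.*

*Proof.* (i) Let $H$ be the hyperplane, and let $L\ni y$ carry $k$ deep points other than $y$. The points opposite $y$ are partitioned by the lines at distance 5 from $y$ whose path to $y$ uses $L$. There are $qt^2$ such lines for each $z\in L\setminus\{y\}$. Each meets $H$ in exactly one point, and that point is opposite $y$ precisely when $z$ is not deep. So $H$ contains $(q-k)qt^2$ points opposite $y$, and $k$ is independent of $L$.

(ii) Assume $U\ne V$. Every hyperplane through $U$ has as its section a subhexagon or a star with centre $y$, so the conclusion holds for that hyperplane. A neighbour $z$ of $y$ is either deep in $U$, or satisfies $\dim(U+\pi_z)=\dim U+1$. In the first case it is deep in all these hyperplanes. In the second it is deep in a fixed smaller number of them. Summing over the hyperplanes proves the claim. ∎

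**Lemma 4.** *Let $y,w$ be opposite points.*

*(i) If a subspace contains $w^y$ but not $w$, then $w^y$ is straight.*

*(ii) If $y^w$ and $w^y$ are straight, then $R(y,w)$ spans a 4-space.*

*(iii) If $\pi_y+\pi_w$ has dimension 6 and a thin section, then both traces are straight.*

*Proof.* For (i), intersect the subspace with $\pi_w$. For (ii), each line of $R(y,w)$ joins the two traces.

For (iii), take distinct $z,z'\in y^w$ and put $W=\pi_z+\pi_{z'}$. By Lemma 3(ii) and thinness, every point of $y^w$ is deep in $W$. Hence $w^y\subseteq W$. If $w\in W$, then $W\supseteq\pi_y+\pi_w$, although $\dim W\le5$. Now apply (i) and symmetry. ∎

## 4. All traces in PG(6,q) are straight

In this section $\dim V=7$. Call a hyperplane *thick* if its section has order $(t,t)$. Call a 5-space *exceptional* if its section is a subhexagon. By Lemma 2:

- an exceptional space has a thin section and lies in $t^2+t+1$ thick hyperplanes;
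- if a thick hyperplane exists, then $q=t^3$;
- no space of dimension at most 4 has a subhexagon as its section.

**Lemma 5.** *If a hyperplane section is a subhexagon of order $(s,t)$, then $s\in\{1,t\}$.*

*Proof.* Suppose $\Delta=\Gamma_H$ has $1<s<t$. By (K2), $\Delta$ has no thin subhexagon. By Lemma 2, no proper subspace of $H$ then has two opposite deep points.

Let $y\in\Delta$, with lines $L_0,\dots,L_t$ through it. For noncollinear neighbours $z,z'\in\Delta$ of $y$, the space $W=\pi_z+\pi_{z'}$ has dimension 5. Indeed, it has dimension at most 5, and adding a point $w\in\Delta$ with $z,z'\in y^w$ gives $H$.

We claim that every neighbour of $y$ in $\Delta$ is deep in $W$. Suppose that such a neighbour $a\in L_0$ is not. By Lemma 3, for $1\le i\le t$ we can choose $z_i\in L_i\setminus\{y\}$ deep in $W$, and then $b_i\in L_1\setminus\{y\}$ deep in $W_i=\pi_a+\pi_{z_i}$. If $b_i=b_j$ with $i\ne j$, then
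$$W_i=\pi_a+\pi_{b_i}=W_j\supseteq\pi_{z_i}+\pi_{z_j}=W,$$
which makes $a$ deep in $W$. So the $b_i$ are distinct and $s\ge t$, a contradiction.

Consequently, for every $w\in\Delta$ opposite $y$, we have $w^y\subseteq W$ and $w\notin W$. Thus all traces of $\Delta$ are straight, and a trace of $\Delta$ at $y$ is determined by two of its points. Take such a trace $\{z_0,\dots,z_t\}$, with $z_i\in L_i$, and a point $a\in L_0\setminus\{y,z_0\}$ of $\Delta$. The traces of $\Delta$ through $a$ and $z_i$, for $1\le i\le t$, meet $L_1$ in $t$ distinct points. Again $s\ge t$, a contradiction. ∎

**Lemma 6.** *Let $p$ be isolated in a 4-space $\Sigma$. Let $K_0,\dots,K_t$ be the lines through $p$, and put $Y_j=\Sigma+K_j$. Every 5-space through $\Sigma$ other than the $Y_j$ lies in at most $t+1$ thick hyperplanes. In particular, every exceptional space through $\Sigma$ lies in $\Sigma+\pi_p$.*

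*Proof.* Let $H\supseteq\Sigma$ be thick. By (K2), every line meets a line in $H$. A line through $p$ that is not in $H$ can do so only at $p$. So $H$ contains some $K_j$, and hence some $Y_j$. Two distinct 5-spaces lie in at most one hyperplane, which gives the bound. Since $t^2+t+1>t+1$, an exceptional space through $\Sigma$ is one of the $Y_j$. ∎

For opposite lines $M,M'$, call the 4-space $M+M'$ *degenerate* if it has a deep point. Its section is then a star, whose centre is the only point of $T(M,M')$ in it.

**Proposition 7.** *Suppose $\Sigma=M+M'$ is nondegenerate. Then $\Sigma$ contains exactly $t+1$ lines, each at distance 3 from every point of $T=T(M,M')$. Hence $y^w$ is straight for all distinct $y,w\in T$.*

*Proof.* The lines in $\Sigma$ are pairwise opposite. For $y\in T$, put $W_y=\Sigma+y$. If $W_y$ is not exceptional, its section is a star with centre $y$. Then all lines in $\Sigma$ are at distance 3 from $y$ and meet different lines through $y$. In particular there are at most $t+1$ of them.

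*Step 1: $\Sigma$ contains exactly $t+1$ lines.*

Suppose first that $\Sigma$ has an isolated point. We claim that some two points $y,w\in T$ lie together in no thick hyperplane through $\Sigma$. We may assume that a thick hyperplane exists, so $q=t^3$. Each $Y_j$ of Lemma 6 contains at most two points of $T$. As $2(t+1)<q+1$, some $y\in T$ lies in no $Y_j$. The thick hyperplanes through $W_y$ contain at most $t(t+1)<q$ other points of $T$. This proves the claim.

By Lemmas 2 and 5, the space $\Sigma+y+w=\pi_y+\pi_w$ has dimension 6 and a thin section. Lemma 4 shows that the $t+1$ lines of $R(y,w)$ lie in $\Sigma$. Also $y$ is the only point of $T$ in $W_y$, so $W_y$ is not exceptional, and $\Sigma$ contains no further lines.

Suppose next that $\Sigma$ has no isolated point. For $y\in T$, the projective line $\pi_y\cap\Sigma$ meets the lines through $y$ in $t+1$ pairwise noncollinear points. Each is on a line in $\Sigma$, so $\Sigma$ contains at least $t+1$ lines.

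If $W_y$ were exceptional, each of its $(t+1)(t^2+t+1)$ lines would meet $\Sigma$, and would therefore equal or meet exactly one line in $\Sigma$. Each line in $\Sigma$ accounts for $2t+1$ of them. But
$$8(t+1)(t^2+t+1)\equiv3\pmod{2t+1},$$
and $2t+1\ge5$. So no $W_y$ is exceptional, and in this case the whole proposition follows.

*Step 2: the exceptional spaces.*

We may now assume that $\Sigma$ lies in $r\ge1$ exceptional spaces. Then $q=t^3$, and $\Sigma$ has an isolated point $p$. These spaces contain disjoint pairs of points of $T$, and all lie in the proper subspace $\Sigma+\pi_p$. Hence $2r\le t+1$.

For $y\in T$, write $yM$ for the line through $y$ meeting $M$, and put
$$v(M,M')=\sum_{y\in T(M,M')}(\varepsilon_{yM}-\varepsilon_{yM'}).$$
With $v=v(M,M')$ and $u=\varepsilon_M-\varepsilon_{M'}$, (K4) and $q=t^3$ give
$$\|v\|^2=\frac{2(q+1)(t+1)^2}{t},\qquad \langle v,u\rangle=-\frac{2(q+1)(t+1)}{t^2},\qquad \|u\|^2=\frac{2(q+1)}{t^3}.$$
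Therefore $v=-t(t+1)u$. (This reflects equality in (K1); compare the vector relations of De Bruyn and Vanhove [DV].) So for any third line $M''$ in $\Sigma$,
$$v(M,M')+v(M',M'')+v(M'',M)=0.\tag{1}$$

Group the terms of (1) according to the 5-space $W=\Sigma+y$ containing the indexing point $y$. If $W$ is not exceptional, its centre occurs in all three sums, and its terms cancel.

Let $W$ be exceptional, and let $X,Y$ be the two classes of points of its thin section. Each of the three sums has one indexing point in $Y$. These points are the pairwise common neighbours of the $X$-points of $M,M',M''$. Either they coincide and their terms cancel, or their terms form the alternating sum over the six sides of an ordinary hexagon. The same holds with $X$ and $Y$ interchanged. If both hexagons occur, they are different, because the $Y$-point of $M$ has no neighbour on $M'$ or $M''$.

Thus $W$ contributes $f_W=\sum_KF_W(K)\varepsilon_K$, where $F_W$ is an integer function on the lines in $W$ with these properties:

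- $F_W$ sums to zero over the lines through each deep point of $W$;
- its positive values sum to at most 6, and all its values sum to 0;
- $F_W=0$ only if both points of $T\cap W$ are at distance 3 from $M''$.

Suppose $F_W(K)\ne0$. By the first property, the sums of $F_W$ over the lines at distances $2,4,6$ from $K$ are $-2F_W(K)$, $2F_W(K)$ and $-F_W(K)$. Hence
$$|\langle\varepsilon_K,f_W\rangle|\ge1+\frac2t+\frac2{t^2}+\frac1{t^3}.$$

Let $W'\ne W$ be another exceptional space through $\Sigma$, and suppose $F_{W'}(K')\ne0$. Neither $K$ nor $K'$ lies in $\Sigma=W\cap W'$. A common point of $K$ and $K'$ would be the point $K\cap\Sigma$, which is deep in $W$, and this would force $K'\subseteq W$. So $K$ and $K'$ are disjoint, and their inner product is $t^{-2}$ or $-t^{-3}$. By the second property,
$$\sum_{W'\ne W}|\langle\varepsilon_K,f_{W'}\rangle|\le\frac{t-1}{2}\cdot\frac{6(t+1)}{t^3}<\frac3t<1+\frac2t.$$
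This contradicts (1). Hence every $F_W$ vanishes, and $M''$ is at distance 3 from every point of $T$. Straightness follows from Lemma 4(i). ∎

**Proposition 8.** *If $\Sigma=M+M'$ is degenerate, then all traces determined by two points of $T=T(M,M')$ are again straight.*

*Proof.* Let $y$ be the centre, with lines $L_0,\dots,L_t$ through it. For $w\in T\setminus\{y\}$, the space $\Sigma+w$ is exceptional. By Lemma 3 and thinness, each $L_i$ carries exactly one deep point $z_i\ne y$ of $\Sigma$. Number the lines so that $z_0\in M$ and $z_1\in M'$, and put $Z=\{z_0,\dots,z_t\}$. Note that $\Sigma=\pi_y+\pi_{z_i}$ for each $i$.

If $w$ is any point opposite $y$ with $z_0,z_1\in y^w$, then $\Sigma+w$ is exceptional. Hence $y^w=Z$. Moreover $w^y\subseteq\Sigma$ and $w\notin\Sigma$, so $w^y$ is straight.

*Step 1: $Z$ is straight.* Suppose the projective line $z_0z_1$ meets $L_i$ in $z^*\ne z_i$. Choose a line $K\ni z^*$ not through $y$. If $M+K$ were degenerate, then $M+K+y$ would lie in an exceptional space. This is impossible, since $y,z_i,z^*$ are all deep in it. By Proposition 7, there is therefore a straight trace at $y$ through $z_0$ and $z^*$. It contains $z_1$, so it equals $Z$, a contradiction.

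We deduce the following statement.

(∗) *Every trace of a thin section is straight.*

Indeed, for opposite points $u,u'$ of that section, two lines of $R(u,u')$ span a 4-space that is nondegenerate or has centre $u$ or $u'$. All three cases have now been treated.

*Step 2: $R(y,w)$ is independent of $w\in T\setminus\{y\}$.* Work in the affine space $\mathrm{PG}(\Sigma)\setminus\mathrm{PG}(\pi_y)$. Choose an affine function $h$ whose level planes have $\langle Z\rangle$ as their line at infinity. It is constant on each of the $t$ lines through $z_i$ other than $L_i$. Its values on these lines are distinct, because $\pi_{z_i}$ does not contain $Z$. Let $H_i\subseteq\mathbb F_q$ be this set of $t$ values.

Fix $w$, and let $\Delta$ be the thin section of $\Sigma+w$. By (∗), the neighbours of $z_i$ in $\Delta$ lie on a projective line $m_i$ through $y$. Any two affine points $x_0\in m_0$ and $x_1\in m_1$ of $\Delta$ have a common neighbour $u\in\Delta$ opposite $y$. The trace $u^y=\{x_0,\dots,x_t\}$ is straight, with $x_i\in m_i$.

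The $m_i$ are thus distinct parallel lines of an affine plane. So there are distinct $\lambda_2,\dots,\lambda_t\in\mathbb F_q\setminus\{0,1\}$, depending only on $w$, such that $x_i=(1-\lambda_i)x_0+\lambda_ix_1$. Consequently
$$(1-\lambda_i)H_0+\lambda_iH_1=H_i\qquad(2\le i\le t).$$
If two sets and their sumset all have size $t$, the three sets are cosets of one additive subgroup. So the sets $G_i=H_i-H_i$ are subgroups of order $t$, independent of $w$, and
$$(1-\lambda_i)G_0=G_i=\lambda_iG_1\qquad(2\le i\le t).\tag{2}$$

At most $t-1$ scalars $\rho$ satisfy $\rho G_1=G_0$. The $t-1$ distinct scalars $\lambda_i/(1-\lambda_i)$ do so, and none equals $-1$. Hence $G_0\ne G_1$.

If another point $w'$ gave $\lambda_i'\ne\lambda_i$, then (2) would yield
$$(\lambda_i'-\lambda_i)G_0=G_i=(\lambda_i'-\lambda_i)G_1,$$
contradicting $G_0\ne G_1$. So the $\lambda_i$ do not depend on $w$. The line of $R(y,w)$ through $z_i$ is determined by its value $(1-\lambda_i)h(M)+\lambda_ih(M')$, which proves Step 2.

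For distinct $w,w'\in T\setminus\{y\}$, we now have $R(w,w')=R(y,w)$. Hence $w^{w'}=w^y$ is straight. ∎

**Corollary 9.** *If $\dim V=7$, then all traces are straight, and $\Gamma$ is isomorphic to $\mathsf H(q)$ or $\mathsf T(t^3,t)$.*

*Proof.* Every pair of opposite points lies in some $T(M,M')$. A straight trace is determined by two of its points, so (K3) applies. ∎

## 5. Lifting embeddings of the twisted triality hexagon

Now let $\Gamma=\mathsf T(t^3,t)$ and $q=t^3$. Let $V_0$ be the 8-dimensional space of the natural embedding. Traces in $V_0$ are straight, because $y^w\subseteq\pi_y\cap w^\perp$. The gluing argument below is in the spirit of Ronan [R2].

**Proposition 10.** *If all traces in $V$ are straight, then the embedding in $V$ is the image of the natural one under a semilinear surjection $V_0\to V$.*

*Proof.* In either embedding, a regulus consists of at least three skew lines of a 4-space, by Lemma 4(ii). Its $q+1$ transversals are spanned by the associated traces. So the nearest-point map between two opposite lines is linear in both embeddings.

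*Lines.* Compositions of these maps induce a 2-transitive group on each line [VM, §1.5]. A 2-transitive subgroup of $\mathrm{PGL}_2(q)$ contains all unipotent elements, and these generate $\mathrm{PSL}_2(q)$. Thus the identity map between the two copies of a line normalizes $\mathrm{PSL}_2(q)$, and is therefore semilinear.

Its field automorphism is the same on opposite lines. Concurrent lines have a common opposite, so it is the same on all lines. After twisting $V$ by this automorphism, all these identity maps are linear.

*Planes.* For a point $y$, choose linear maps inducing the identity on two lines through $y$, scaled to agree on $y$. They define a linear isomorphism $\theta_y$ from the plane of $y$ in $V_0$ to its plane in $V$. It maps the span of each trace to the span of the same trace. Every neighbour of $y$ is the intersection of two such spans. So $\theta_y$ induces the identity on all lines through $y$.

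*Gluing.* For neighbours $y,z$, the maps $\theta_y,\theta_z$ are proportional on the line $yz$. We claim that all the maps can be rescaled to agree. The cycle space of the incidence graph is generated by ordinary hexagons, since any longer cycle can be shortened using one. So it suffices to check consistency around an ordinary hexagon $y,z,x,w,x',z'$.

Scale the maps to agree on every side except possibly $wx'$. Their restrictions to $M=zx$ and $M'=z'x'$ define a linear map $\theta$ on $M\oplus M'$. This map agrees with $\theta_y$ on $\langle z,z'\rangle$. It sends transversals of the regulus to the corresponding transversals.

A third line $M''$ of the regulus is the unique projective line through its point of $y^w$ that meets all the transversals. Hence $\theta$ sends $M''$ to its copy in $V$. So $\theta$ and $\theta_w$ agree projectively at three points of $\langle x,x'\rangle$, and are proportional on this 2-space. They agree on $x$, and therefore also on $x'$. This proves the claim.

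Now represent each point $y=\langle v\rangle\le V_0$ by $\langle(v,\theta_yv)\rangle\le V_0\oplus V$. This is a flat full embedding in its span, which has dimension at most 8 by Lemma 2. The span projects onto $V_0$, so it is the graph of the required map. ∎

**Proposition 11.** *If $\Gamma=\mathsf T(t^3,t)$ and $\dim V=6$, then all traces are straight.*

*Proof.* Call an opposite pair $M,M'$ *good* if its regulus lies in $M+M'$. It suffices for this that the regulus lie in some proper subspace. Indeed, that subspace contains at most $t+1$ points of $T(M,M')$, and Lemma 4(i),(ii) applies to two points outside it.

*Some pair is good.* Otherwise no hyperplane section is a subhexagon. Each of the $q+1$ hyperplanes through any $M+M'$ then contains at most one of the $q+1$ points of $T(M,M')$, and hence exactly one. So every hyperplane section is a star or has at most one line. If it has $a$ deep points and $b$ lines, then $b\le ta+1$. Summing over all hyperplanes and dividing by $q+1$ gives
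$$N(q^2-qt+1)\le q^4+q^2+1.$$
This is false: since $q=t^3$, the left side exceeds $3q^4$.

*Every pair is good.* Let $M,M'$ be good, and let $M''$ be opposite $M$ and meet $M'$ in $z'$. Take $y\in T(M,M')$ collinear with $z'$, and put $W=M+M'+y\ne V$. Every point of the trace at $y$ belonging to the regulus of $M,M'$ is deep in $W$. By (K3), the regulus of $M,M''$ has the same trace at $y$, so it lies in $W$. Hence $M,M''$ is good.

The concurrency graph on the lines opposite $M$ is regular of valency $(q+1)(t-1)>t-1+\sqrt{qt}$. By (K4) and interlacing it is connected; this argument is Brouwer's [B]. So all pairs containing $M$ are good. The opposition graph on lines is connected, so all pairs are good.

*Straightness.* Consider a trace $y^w$ and two lines $M,M'\in R(y,w)$, and put $\Sigma=M+M'$. If $y\notin\Sigma$, Lemma 4(i) applies. Suppose $y$ is the only point of $T(M,M')$ in $\Sigma$. Then the other $q$ traces give $q$ of the $q+1$ transversals of any three lines of the regulus. The remaining transversal passes through their points of $y^w$, so $y^w$ is straight.

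Thus, by Lemma 2, if a trace at $y$ is not straight, any two of its points $z,z'$ give a 4-space $\pi_z+\pi_{z'}=\pi_y+\pi_z$ with a thin section.

Choose three points $z_0,z_1,z_2$ of such a trace that are not on a projective line. Let the projective line $z_0z_1$ meet $yz_2$ in $z^*$. The trace at $y$ through $z_0,z^*$ is not straight either, since otherwise it would contain $z_1$, contrary to (K3). So $y,z_2,z^*$ are all deep in $\pi_y+\pi_{z_0}$. This contradicts thinness. ∎

## 6. The secants of the natural embedding

We use the standard coordinates of [VM, §2.4] and [PV, §2.2]. The quadric is $x_0x_4+x_1x_5+x_2x_6+x_3x_7=0$. With $x'=(x_0,x_1,x_2)$ and $x''=(x_4,x_5,x_6)$, the triality form is
$$\mathcal T(x,y,z)=\det(x',y',z')+\det(x'',y'',z'')-x_3y_3z_3-x_7y_7z_7+\sum_{\rm cyc}(x_3\,z'\!\cdot y''+x_7\,y'\!\cdot z'').$$
Let $\sigma:a\mapsto a^t$, and define
$$C(x)=\mathcal T(x,x^\sigma,x^{\sigma^2}).$$
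By cyclic symmetry, $C$ is an $\mathbb F_t$-valued cubic form on $V_0$ viewed over $\mathbb F_t$. Scaling $x$ multiplies $C(x)$ by a norm, so the condition $C(c)=0$ is meaningful for projective points.

We use these standard facts about the model [Ti, VM, PV].

- The group ${}^3D_4(t)$ acts linearly, preserves the quadric and $C$, and is transitive on lines.
- The points $e_0,e_6,e_1,e_4,e_2,e_5$ form an ordinary hexagon.
- The planes $\pi_y$ are totally singular, and the lines in $y^\perp$ are those within distance 3 of $y$.
- On $L=\langle e_0,e_6\rangle$, the plane of $e_6$ is $L+\langle e_1\rangle$, and the plane of $e_0+ae_6$ is $L+\langle(0,a^{\sigma+\sigma^2},0,a^{\sigma^2},0,1,0,-a^\sigma)\rangle$.

To a vector $c\in L^\perp=\{x_2=x_4=0\}$ attach the semilinear map
$$\alpha(v)=\begin{pmatrix}c_3&c_5\\-c_1&c_7\end{pmatrix}v^\sigma\qquad(v\in\mathbb F_q^2).$$
Identify $e_0+ae_6$ with $\langle(1,-a^\sigma)\rangle$, and $e_6$ with $\langle(0,1)\rangle$. Direct substitution gives:

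- **(a)** $C(c)=-\operatorname{tr}\alpha^3$, and $\alpha=0$ exactly when $c\in L$.
- **(b)** For $y\in L$, we have $c\in\pi_y$ exactly when $\alpha$ kills $y$ and has image in $y$. Hence, for distinct $y,z\in L$, we have $c\in\pi_y+\pi_z$ exactly when $\alpha$ is antidiagonal with respect to $y,z$.
- **(c)** A point $y\in L$ is deep in $c^\perp$ exactly when it is $\alpha$-invariant.

We also need one fact from linear algebra.

- **(d)** A nonzero $\sigma$- or $\sigma^2$-semilinear map of $\mathbb F_q^2$ has $t+1$ invariant 1-spaces if its cube is a nonzero scalar, and at most two otherwise.

Indeed, three invariant 1-spaces force the map to be invertible with scalar cube. Conversely, such a scalar lies in $\mathbb F_t$ and is a norm. After rescaling, Hilbert's Theorem 90 gives a basis of fixed vectors, and the invariant 1-spaces form $\mathrm{PG}(1,t)$.

By transitivity, this description applies to any line in $c^\perp$.

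**Lemma 12.** *Every hyperplane of $V_0$ contains a line.*

*Proof.* For a hyperplane $H$ with $a$ deep points and $b$ lines, put
$$\Phi(H)=(t^2+t+1)\Big(\frac b{t+1}-t^2+t-1\Big)-ta.$$
We evaluate $\Phi$ on each type of section.

If $b=0$, then $\Phi<0$.

Suppose $a=0<b$. The vectors $\varepsilon_K$ sum to zero over every pencil, and hence over all lines. Summing over the pencils of the points in $H$ therefore gives $\sum_{K\subseteq H}\varepsilon_K=0$. The lines in $H$ are pairwise opposite, so $b=t^3+1$ and $\Phi=0$.

If the section is a subhexagon of order $(s,t)$, then $s\in\{1,t\}$ by (c) and (d). In both cases $\Phi=0$.

If the section is a star, Lemma 3 gives $a=1+(t+1)k$ and $b=(t+1)(1+tk)$ for some $k$. So $\Phi=t^3(k-t)$. By (a), (c) and (d), either $k\le t$, or $k=q$ and $H=y^\perp$ for a point $y$.

Let $P=(q+1)N$ be the number of points. We have shown that $\Phi\le0$ except on the $P$ hyperplanes $y^\perp$, which contribute $Pt^4(t^2-1)$ in total.

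Each plane $\pi_y$ contains $q(q-t)$ projective points $c$ on no line through $y$. By (b) and (c), the section of such a $c^\perp$ is just the pencil at $y$. These hyperplanes are distinct and contribute $-Pt^8(t^2-1)$.

On the other hand, writing $[m]=(q^m-1)/(q-1)$, double counting gives
$$\sum_H\Phi(H)=(t^2+t+1)N[6]-(t^4+t^2+1)[8]-tP[5]=P(t^4-t^8)(t^2-1).$$
The two families above already account for this sum. So $\Phi$ vanishes on every other hyperplane, and $b=0$ never occurs. ∎

**Proof of Theorem C.** Suppose $c$ lies on a secant. Any two points are within distance 3 of a common line $L$. So $c\in\pi_y+\pi_z$ for some distinct $y,z\in L$. By (b), both $\alpha$ and $\alpha^3$ are antidiagonal. Hence $C(c)=0$, and $\alpha^3$ is not a nonzero scalar. By (c) and (d), the section of $c^\perp$ does not have order $(t,t)$.

Conversely, suppose $C(c)=0$, and that either $t$ is odd or the section of $c^\perp$ does not have order $(t,t)$. By Lemma 12, $c^\perp$ contains a line $L$. We can choose $L$ so that $\alpha^3$ is not a nonzero scalar. For odd $t$ this is automatic, since $\operatorname{tr}\alpha^3=0$. Otherwise choose $L$ with at most two deep points, taking a leaf if the section is a star.

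If $\alpha$ is singular, then $\operatorname{tr}\alpha^3=0$ forces it to kill its image. Thus $c\in\pi_y$ for some $y\in L$.

If $\alpha$ is invertible, then $\alpha^6$ is scalar by Cayley–Hamilton. By (d), $\alpha^2$ has $t+1$ invariant 1-spaces, of which at most two are $\alpha$-invariant. So $\alpha$ interchanges two of them.

In both cases $c\in\pi_y+\pi_z$ for some distinct $y,z\in L$. This 4-space is the sum of two disjoint lines, one through $y$ and one through $z$. Hence $c$ lies on a secant. ∎

## 7. Proofs of Theorems A and B

Projection from a subspace $K\le V_0$ is defined and injective on points exactly when $K$ meets no secant. In that case the image is a flat full embedding. If $K\ne0$, it is not polarized, by the theorem of Thas and Van Maldeghem.

**Proof of Theorem A.** By Corollary 9, $\Gamma$ is $\mathsf H(q)$ or $\mathsf T(t^3,t)$, and all traces are straight. In the first case $t=q$, so the theorem of Thas and Van Maldeghem applies. In the second case Proposition 10 applies. Finally, $C(e_3)=-1$, so $e_3$ lies on no secant, for every $t$. ∎

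**Proof of Theorem B.** The first assertion follows from Propositions 10 and 11.

Let $t$ be odd and $\dim K=2$. The restriction of $C$ to $K$ is a cubic form in six variables over $\mathbb F_t$. By the Chevalley–Warning theorem it has a nontrivial zero. By Theorem C, $K$ meets a secant.

Let $t$ be even, and take $K=\langle e_3,e_7\rangle$. For nonzero $c\in K$ and $L=\langle e_0,e_6\rangle$, we have
$$\alpha^3=\operatorname{diag}\big(c_3^{\,1+t+t^2},\,c_7^{\,1+t+t^2}\big).$$
If $C(c)=0$, this is a nonzero scalar, so $L$ carries $t+1$ deep points of $c^\perp$. Moreover, $c^\perp$ contains the ordinary hexagon $e_0,e_6,e_1,e_4,e_2,e_5$. Its section therefore has order $(t,t)$. By Theorem C, $K$ meets no secant. ∎

Concretely, deleting the coordinate $x_3$ embeds $\mathsf T(t^3,t)$ flatly in $\mathrm{PG}(6,t^3)$. For even $t$, deleting both $x_3$ and $x_7$ embeds it flatly in $\mathrm{PG}(5,t^3)$.
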